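\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\be}{\mathbf e}
\newcommand{\ee}{\mathrm e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wn}[1]{\|#1\|_{(N)}}

\begin{document}

\title[Subsonic Euler flows with large vorticity]{Three Dimensional Steady Subsonic Euler Flows with Large Vorticity in Bounded Nozzles}
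\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady subsonic Euler flows in a three dimensional rectangular nozzle. The normal momentum is given on the boundary, and the Bernoulli function and the normal vorticity are given at the entrance. Chen and Xie solved this problem near potential flows. We remove the smallness of the vorticity. Near any subsonic flow with positive axial velocity, the problem is solvable for all nearby data up to finitely many corrections of the boundary flux, and we determine the least number of corrections. None is needed near any shear flow, nor, for a generic flux, near any flow at all. An example shows that the exceptional case occurs. Solutions can be continued from potential flows towards arbitrary data until the flow becomes sonic, the axial velocity vanishes, or the vorticity becomes unbounded. The last case is impossible when the Bernoulli function is constant. For such flows it suffices that the normal vorticity be small in $L^q$ for some $q>2$, and this is false for $q<2$. The proofs combine estimates weighted along the nozzle, a Carleman estimate, and the fixed point index.
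\end{abstract}

\maketitle

\section{Introduction and Main Results}

Steady subsonic flows are well understood when a single scalar function describes them. Potential flows in multidimensional nozzles exist up to a critical mass flux \cite{DXY}. Plane and axially symmetric flows have a stream function, which was used in \cite{XX} for small vorticity and in \cite{DXX,CHWX,WWW} for large vorticity.

Much less is known for rotational flows without symmetry. Alber \cite{Alber} solved the incompressible problem near flows with small vorticity. Variants for other domains, other boundary conditions and compressible fluids are given in \cite{Molinet,TX,Seth,BW}, and Beltrami flows are treated in \cite{KNW}. Chen and Xie \cite[Theorem 2]{CX} constructed subsonic flows in a rectangular nozzle near any subsonic potential flow. Weng and Yao \cite{WY} allowed a general cross section, near a constant state. Weng \cite{Weng} constructed flows near certain special subsonic states for a different problem, in which the incoming flow angles and the exit pressure are given. To our knowledge, the problem of \cite{CX} has so far been solved without symmetry only for small vorticity. The purpose of this paper is to remove that restriction.

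The steady isentropic Euler system reads
\begin{equation}\label{euler}
\Div(\rho u)=0,\qquad \Div(\rho u\otimes u)+\nabla p=0 .
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, and the pressure $p(\rho)$ is smooth with $p'>0$ and $p''\ge0$ for $\rho>0$. We write $c=\sqrt{p'}$ for the sound speed, $h$ for the enthalpy ($h'=p'/\rho$), $B=\frac12|u|^2+h(\rho)$ for the Bernoulli function, and $\omega=\nabla\times u$. The nozzle is $\Omega=(0,L)\times(0,1)^2$, with entrance $\Gamma_-=\{0\}\times[0,1]^2$, exit $\Gamma_+=\{L\}\times[0,1]^2$, wall $\Gamma$, and outer normal $n$. As in \cite{CX}, the boundary conditions are
\begin{equation}\label{bc}
\rho u\cdot n=f\ \text{ on }\Gamma_\pm,\qquad u\cdot n=0\ \text{ on }\Gamma,\qquad
\omega\cdot n=\kappa,\quad B=B_0\ \text{ on }\Gamma_- .
\end{equation}

Fix $\alpha\in(0,1)$. Let $\cF$ be the Banach space of $f\in C^{2,\alpha}(\Gamma_-\cup\Gamma_+)$ with $\int f\,dS=0$ and $\partial_\nu f=0$ on $\partial\Gamma_\pm$, where $\nu$ is the normal to the edge. Let $\cD$ be the Banach space of data
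\[
d=(f,\kappa,B_0)\in\cF\times C^{1,\alpha}(\Gamma_-)\times C^{2,\alpha}(\Gamma_-),\qquad \kappa=\partial_\nu B_0=0\ \text{ on }\partial\Gamma_- .
\]
A \emph{flow with data $d$} is a solution $(\rho,u)\in C^{2,\alpha}(\bar\Omega)$ of \eqref{euler}--\eqref{bc} with $\rho>0$, $|u|<c$ and $u_1>0$ on $\bar\Omega$. Since $u$ and $d$ determine $\rho$, we denote it by $u$. The norms of $C^j$ and $C^{j,\alpha}$ are $\|\cdot\|_j$ and $\|\cdot\|_{j,\alpha}$.

Let $A=\rho(I-c^{-2}u\otimes u)$, which is positive definite for subsonic flows. We show in Section \ref{local} that the linearization of \eqref{euler}--\eqref{bc} at a flow, with the data held fixed, is
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&(u\cdot\nabla)\xi-(\xi\cdot\nabla)u=\xi\times\omega+\nabla\phi\ \text{ in }\Omega, &&\xi=0\ \text{ on }\Gamma_-,\\
&\Div(A\nabla\phi+\rho\,\xi\times\omega)=0\ \text{ in }\Omega, &&(A\nabla\phi+\rho\,\xi\times\omega)\cdot n=0\ \text{ on }\partial\Omega .
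\end{aligned}\right.
\end{equation}
Here $\xi$ is the displacement of the fluid particles. For $\phi\in H^1(\Omega)$, the first line determines $\xi\in L^2$ by integration along streamlines, and the second line is understood weakly. Let $k(u)$ be the dimension of the space of solutions $\phi$, modulo constants. The flow is \emph{nondegenerate} if $k(u)=0$.

Our first result makes no assumption on the vorticity of the background flow.

\begin{thm}\label{thm1}
Let $\bar u$ be any flow, with data $\bar d$. Then $k=k(\bar u)$ is finite, and there are a $k$-dimensional subspace $E\subset\cF$ and constants $\epsilon_0,C>0$ with the following property. For every $d=(f,\kappa,B_0)\in\cD$ with $\|d-\bar d\|\le\epsilon_0$, there exist $e\in E$ and a flow $u$ with data $(f+e,\kappa,B_0)$ such that
\begin{equation}\label{stab}
\|u\|_{2,\alpha}\le C,\qquad \|u-\bar u\|_{L^2}+\|e\|_{2,\alpha}\le C\|d-\bar d\| .
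\end{equation}
No subspace of dimension less than $k$ has this property. If $\bar u$ is nondegenerate, then $e=0$, and $u$ is the only flow with data $d$ in a fixed $C^1$ neighborhood of $\bar u$.
\end{thm}

The next result shows that nondegeneracy is the rule, but that it can fail.

\begin{thm}\label{thm2}
\begin{enumerate}
\item[(i)] For every $L$, all potential flows and all shear flows
\[
u=U(x_2,x_3)\be_1,\qquad \rho=\text{const},\qquad 0<U<c,\qquad \partial_\nu U=0\ \text{ on }\partial[0,1]^2,
\]
with $U\in C^{2,\alpha}$, are nondegenerate.
\item[(ii)] Fix $L$, $\kappa$ and $B_0$, of any size. For all $f$ outside a meagre subset of $\cF$, every flow with data $(f,\kappa,B_0)$ is nondegenerate.
\item[(iii)] For some $L>0$ there is a smooth degenerate flow.
\end{enumerate}
\end{thm}

For data far from those of a known flow, we have the following continuation theorem.

\begin{thm}\label{thm3}
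Let $d_t$, $0\le t\le1$, be a continuous path in $\cD$. Suppose that $d_0=(f_0,0,\bar B)$, with $\bar B$ constant, admits a flow $\bar u$. Let $\cC$ be the connected component of $(0,\bar u)$ in
\[
\{(t,u):u\text{ is a flow with data }d_t\}\subset[0,1]\times C^2(\bar\Omega).
\]
Then either $\cC$ contains a flow with data $d_t$ for every $t\in[0,1]$, or one of the following holds:
\[
\text{\rm(a) }\ \sup_{\cC}\max_{\bar\Omega}\frac{|u|}{c}=1,\qquad
\text{\rm(b) }\ \inf_{\cC}\min_{\bar\Omega}u_1=0,\qquad
\text{\rm(c) }\ \sup_{\cC}\max_{\bar\Omega}|\omega|=\infty .
\]
If the Bernoulli datum of each $d_t$ is a constant, then {\rm(c)} can be omitted.
\end{thm}

\begin{thm}\label{thm4}
Suppose that $(f,0,\bar B)\in\cD$, with $\bar B$ constant, admits a flow. For each $q>2$ there is $\epsilon>0$ such that every $(f,\kappa,\bar B)\in\cD$ with $\|\kappa\|_{L^q}\le\epsilon$ admits a flow. For $1\le q<2$ this is false.
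\end{thm}

\begin{rmk}
For a potential flow $\bar u$, Theorems \ref{thm1} and \ref{thm2}(i) give Theorem 2 of \cite{CX}. They add local uniqueness and remove the condition that $B_0$ be constant on $\partial\Gamma_-$. For shear flows, $|\nabla U|$ is unrestricted, so we obtain an open set of data whose flows have arbitrarily large vorticity. In Theorem \ref{thm4}, $\max|\kappa|$ is unrestricted. Theorem \ref{thm3} is a rotational counterpart of the critical flux theorem \cite[Theorem 1]{CX}, which also supplies starting flows $\bar u$.
\end{rmk}

\begin{rmk}
We do not know whether (c) can be omitted when $B_0$ is not constant, or whether Theorem \ref{thm4} holds for $q=2$. The example in Theorem \ref{thm2}(iii) shows that solvability with the estimate \eqref{stab} and $e=0$ can fail. We do not claim that existence without this estimate fails. We treat only the nozzle of \cite{CX}.
\end{rmk}

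The main observation is that vortex stretching acts through an integral along streamlines. It is therefore small in norms with the weight $\ee^{-Nx_1}$, however large the vorticity is. The elliptic part of the system respects this weight up to compact terms. Several other ingredients are classical. We use the Weber--Clebsch representation of the velocity \cite{Serrin}, and the reflection in the walls from \cite{CX}. The bound by the maximum of the vorticity adapts the idea of Beale, Kato and Majda \cite{BKM}. Genericity by unique continuation and Sard's theorem follows the strategy of Saut and Temam \cite{ST} for the Navier--Stokes equations. The degenerate example is modeled on the critical swirl in a circular pipe \cite{Benjamin,WR}.

Section \ref{prelim} reformulates the problem and treats a linear div-curl system. Section \ref{map} introduces the iteration map and proves a priori estimates. Theorems \ref{thm1} and \ref{thm2}(ii) are proved in Section \ref{local}, the rest of Theorem \ref{thm2} in Section \ref{examples}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{global}. Two appendices contain the transport and elliptic estimates.

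\section{Preliminaries}\label{prelim}

Write $x=(x_1,y)$, $u=(u_1,u')$ and $\nabla'=\nabla_y$. Let $\T=\R/2\mathbb Z$ and $M=[0,L]\times\T^2$. We denote by $\|\cdot\|_{j,\alpha;s}$ and $\|\cdot\|_{j;s}$ the norms on $M\cap\{x_1\le s\}$, and put
\[
\wn{w}=\|\ee^{-Nx_1}w\|_{L^2(M)},\qquad \tn{w}=\sup_{s>0}\ee^{-Ns}\|w\|_{2,\alpha;s}.
\]
For fixed $N\ge1$ these are equivalent to the norms of $L^2$ and $C^{2,\alpha}$. All constants may depend on $L$, $\alpha$ and the pressure law.

We extend functions from $\Omega$ to $M$ by reflection in the walls. Scalars are extended evenly, except that $\kappa$ is extended oddly. The definition of $\cD$ ensures that the data keep their regularity. A vector field is called \emph{invariant} if $u_l$ is odd in $x_l$ for $l=2,3$ and all other parities are even. A matrix field is invariant if it preserves this class. Let $X$ be the space of invariant fields in $L^2(M)$, and let $Y=X\cap C^{2,\alpha}(M)$. Fields in $Y$ are tangent to the walls. An invariant curl-free field has no circulation around the circles of $\T^2$, so it is the gradient of an even function on $M$.

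\begin{lem}
Every flow extends to an element of $Y$.
\end{lem}

\begin{proof}
Consider the wall $x_2=0$. There $u_2=0$, so $\partial_2h(\rho)=-u\cdot\nabla u_2=0$. Differentiating the momentum equations in $x_2$ shows that $w_j=\partial_2u_j$, $j=1,3$, satisfy
\[
u\cdot\nabla w_j+w_1\partial_1u_j+w_3\partial_3u_j+w_j\partial_2u_2=0
\]
on the wall. At $x_1=0$ we have $w_3=-\kappa=0$ and $u_1w_1+u_3w_3=\partial_2B_0=0$. Hence $w_1=w_3=0$ on the wall. Differentiating $\Div u+u\cdot\nabla\log\rho=0$ in $x_2$ now gives $\partial_2^2u_2=0$ there. These are the conditions for a $C^{2,\alpha}$ extension. The other walls are treated alike.
\end{proof}

A state $(B,u)\in\R\times\R^3$ is \emph{subsonic} if $\rho=h^{-1}(B-\frac12|u|^2)$ is defined and $|u|<c(\rho)$. For fixed $B$, the subsonic velocities form a bounded ball, since $c$ is nondecreasing. The momentum $m(B,u)=\rho u$ satisfies $\partial_um=A$ and $m_B:=\partial_Bm=\rho u/c^2$.

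Let $u\in Y$ with $u_1>0$, and let $d\in\cD$. Define the travel time $\tau$ and the entrance point $\gamma=(\gamma_2,\gamma_3)$ by
\[
u\cdot\nabla\tau=1,\qquad u\cdot\nabla\gamma=0,\qquad (\tau,\gamma)=(0,y)\ \text{ at }x_1=0,
\]
and put $\Phi=(\tau,\gamma)$. Let $\beta=(\partial_3,-\partial_2)\Delta_y^{-1}\kappa\in C^{2,\alpha}(\T^2)$, so that $\partial_2\beta_3-\partial_3\beta_2=-\kappa$. Regard $\Theta=(B_0,\beta_2,\beta_3)$ as a function on $\R\times\T^2$ that is independent of the first variable. Set
\begin{equation}\label{W}
B=B_0(\gamma),\qquad W=\sum_{j=1}^3\Theta_j(\Phi)\nabla\Phi_j .
\end{equation}
Then $W$ is invariant, and
\begin{equation}\label{curlW}
\varpi:=\nabla\times W=\nabla B\times\nabla\tau-\kappa(\gamma)\nabla\gamma_2\times\nabla\gamma_3 .
\end{equation}

\begin{prop}\label{equiv}
Suppose that the states $(B(x),u(x))$ given by \eqref{W} are subsonic. Then $u$ is a flow with data $d$ if and only if
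\[
u-W\ \text{is a gradient},\qquad \Div m(B,u)=0\ \text{ in }M,\qquad m(B,u)\cdot n=f\ \text{ on }\partial M .
\]
\end{prop}

\begin{proof}
Given the continuity equation, the momentum equations are equivalent to $u\times\omega=\nabla B$. By \eqref{curlW}, $u\times\varpi=\nabla B$, and $\varpi\cdot n=\kappa$ at $x_1=0$. This proves sufficiency. Conversely, the Bernoulli function of a flow is constant on streamlines, so it equals $B_0(\gamma)$. Then $\omega-\varpi=\lambda\rho u$ for a scalar $\lambda$. Taking the divergence gives $u\cdot\nabla\lambda=0$. Since $\lambda=0$ at $x_1=0$, we obtain $\omega=\varpi$.
\end{proof}

In the next two lemmas, $a$ is a bounded, symmetric, uniformly positive matrix field. Let $r_0=\min\{1,L\}$.

\begin{lem}\label{divcurl}
Let $v,J\in C^1(M)$ satisfy
\[
\nabla\times v=\varpi,\qquad \Div J=0,\qquad \partial_iJ=a\partial_iv+R_i\quad(i=1,2,3),\qquad J\cdot n=f\ \text{ on }\partial M.
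\]
Let $\hat f$ be affine in $x_1$ and equal to $J_1$ on $\partial M$. Then for $l=2,3$ and all $\psi\in H^1(M)$,
\begin{equation}\label{tang}
\int_M(a\nabla v_l+F_l)\cdot\nabla\psi=0,\qquad F_l=a(\varpi\times\be_l)+R_l-\partial_l\hat f\,\be_1+\partial_1\hat f\,\be_l .
\end{equation}
Moreover, $\nabla v_1$ is a linear combination of $\nabla v_2,\nabla v_3,\varpi,R$, whose coefficients are polynomials in $a$ and $1/a_{11}$. If $j\in\{0,1\}$ and $a,\varpi,R\in C^{j,\alpha}$, then $v\in C^{j+1,\alpha}$ and, for $0<r\le r_0$,
\begin{equation}\label{dcest}
\|v\|_{j+1,\alpha;s}\le C\|(\varpi,R)\|_{j,\alpha;s+r}+Cr^{-j-2}\big(\|(v,\varpi,R)\|_0+\|f\|_{2,\alpha}\big).
\end{equation}
The constant depends only on $\|a\|_{j,\alpha}$ and the ellipticity of $a$.
\end{lem}

\begin{proof}
Replace $\psi$ by $\partial_l\psi$ in $\int_MJ\cdot\nabla\psi=\int_{\partial M}f\psi$. This gives $\int_M\partial_lJ\cdot\nabla\psi=\int_{\partial M}\partial_lf\,\psi$. The field $\partial_l\hat f\,\be_1-\partial_1\hat f\,\be_l$ is divergence free with normal component $\partial_lf$, and $\partial_lv=\nabla v_l+\varpi\times\be_l$. This proves \eqref{tang}. The curl equation gives $\partial_2v_1$ and $\partial_3v_1$, and then $\Div J=0$ gives $a_{11}\partial_1v_1$. Now \eqref{dcest} follows from Lemma \ref{ell}(i).
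\end{proof}

For invariant $a$ and $G\in X$, define $\cQ_aG=\nabla\phi$ by $\int_M(a\nabla\phi+G)\cdot\nabla\psi=0$ for all $\psi\in H^1(M)$.

\begin{lem}\label{split}
For each $N\ge1$ there is a projection $\Pi$ of $X$ onto a finite dimensional space of smooth fields, orthogonal for $\wn\cdot$, such that
\[
\wn{(I-\Pi)\cQ_aG}\le C\wn G .
\]
The constant depends only on the upper and lower bounds of $a$, and not on $N$.
\end{lem}

\begin{proof}
Let $\phi'$ solve $\int(a\nabla\phi'+G)\cdot\nabla\psi+\mu N^2\int\phi'\psi=0$ for all $\psi$. If $\mu$ is large in terms of the bounds of $a$, the test function $\psi=\ee^{-2Nx_1}\phi'$ gives
\begin{equation}\label{agmon}
\wn{\nabla\phi'}+N\wn{\phi'}\le C\wn G .
\end{equation}
Since $\int a\nabla(\phi-\phi')\cdot\nabla\psi=\mu N^2\int\phi'\psi$, the map $G\mapsto\nabla(\phi-\phi')$ is compact. Choose $\Pi$ so that its composition with $I-\Pi$ has norm at most one.
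\end{proof}

\section{The Iteration Map and A Priori Estimates}\label{map}

For $\Lambda>1$, let $\cG_\Lambda$ be the compact set of states with
\[
\Lambda^{-1}\le\rho\le\Lambda,\qquad u_1\ge\Lambda^{-1},\qquad |u|\le(1-\Lambda^{-1})c .
\]
A pair $(u,d)\in Y\times\cD$ with $u_1>0$ is \emph{$\Lambda$-regular} if $\|u\|_{1,\alpha}+\|d\|\le\Lambda$ and the states $(B_0(\gamma(x)),u(x))$ lie in $\cG_\Lambda$. Given such a pair and an invariant, symmetric, positive matrix field $a\in C^{2,\alpha}(M)$, define $T(u,d)=v=W+\nabla\phi$ by
\begin{equation}\label{T}
\int_M\big(a(v-u)+m(B,u)\big)\cdot\nabla\psi=\int_{\partial M}f\psi\qquad\text{for all }\psi\in H^1(M).
\end{equation}
The Lax--Milgram theorem gives a unique $v\in X$. By Proposition \ref{equiv}, the fixed points of $T(\cdot,d)$ are exactly the flows with data $d$, whatever $a$ is.

We will sometimes take $a=A^\delta$. This is obtained from $A=A(B,u)$ by a fixed linear extension across $\partial M$, followed by convolution with an even kernel of width $\delta$. By Lemma \ref{stream}, on $\Lambda$-regular pairs we have
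\begin{equation}\label{moll}
\|A^\delta\|_{1,\alpha}\le C(\Lambda),\qquad \|A^\delta-A\|_0\le C(\Lambda)\delta,\qquad \|A^\delta\|_{2,\alpha}\le C(\Lambda,\delta).
\end{equation}

\begin{lem}\label{high}
For each $\Lambda$ there are $\eta_0>0$ and $N_0$ with the following property. If $(u,d)$ is $\Lambda$-regular, $\|a\|_{1,\alpha}\le\Lambda$, $\|a-A\|_0\le\eta_0$ and $N\ge N_0$, then $T(u,d)\in Y$ and
\[
\tn{T(u,d)}\le\tfrac12\tn u+C(\Lambda,N,\|a\|_{2,\alpha}).
\]
\end{lem}

\begin{proof}
Below, $C$ depends only on $\Lambda$, and $C'$ may also depend on $N$ and $\|a\|_{2,\alpha}$. By Lemma \ref{stream}, $\nabla\Phi\in C^{1,\alpha}$ and $\|\nabla\Phi\|_{0,\alpha}\le C$. The Schauder theory for $\phi$ gives $v\in C^{1,\alpha}$ and $\|v\|_{0,\alpha}\le C$. Lemma \ref{divcurl} applies to $J=a(v-u)+m(B,u)$, with $\varpi$ as in \eqref{curlW} and
\[
R_i=(\partial_ia)(v-u)+(A-a)\partial_iu+m_B\partial_iB .
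\]
With $j=0$ it gives $\|v\|_{1,\alpha}\le C$. With $j=1$ it gives $v\in Y$. The product rule and \eqref{Phi2} yield
\begin{align*}
\|(\varpi,R)\|_{1,\alpha;s}&\le C\big(\|\nabla\Phi\|_{1,\alpha;s}+\eta_0\|u\|_{2,\alpha;s}+\|u\|_2\big)+C'\\
&\le C(N^{-1}+\eta_0)\ee^{Ns}\tn u+C\|u\|_2+C' .
\end{align*}
Now use \eqref{dcest} with $r=1/N$. The shift from $s$ to $s+r$ costs only a factor $\ee$, so
\[
\tn v\le C(N^{-1}+\eta_0)\tn u+C\|u\|_2+C'.
\]
Choose $N_0$ and $\eta_0$ so that the first coefficient is at most $\frac14$. Interpolation gives $C\|u\|_2\le\frac14\ee^{-NL}\|u\|_{2,\alpha}+C'\le\frac14\tn u+C'$, which finishes the proof.
\end{proof}

\begin{prop}\label{apriori}
Let $u$ be a flow with data $d$, whose states lie in $\cG_\Lambda$.
\begin{enumerate}
\item[(i)] If $q>2$, $\|f\|_{2,\alpha}\le\Lambda$ and $\sup_s\|\omega(s,\cdot)\|_{L^q}\le\Lambda$, then $\|u\|_{0,\sigma}\le C$. Here $\sigma>0$ and $C$ depend only on $\Lambda$ and $q$.
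\item[(ii)] If $\|d\|\le\Lambda$ and $\|\omega\|_0\le\Lambda$, then $\|u\|_{2,\alpha}\le C(\Lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Step 1: H\"older bounds. Lemma \ref{divcurl} applies to $v=u$, $J=\rho u$, $a=A$ and $R_i=m_B\partial_iB$. Since $\nabla B=u\times\omega$, the fields $R_i$ are linear in $\omega$, with coefficients that are smooth functions of the state. In case (i), H\"older's inequality on each cross section gives
\[
\int_{B_r\cap M}\big(|F_l|^2+|\omega|^2\big)\le Cr^{1+2(1-2/q)}
\]
for all balls with $r\le r_0$. By Lemma \ref{ell}(ii), $\int_{B_r\cap M}|\nabla u_l|^2\le Cr^{1+2\sigma}$ for $l=2,3$. The same bound then holds for $u_1$, and Morrey's lemma proves (i).

In case (ii), $\nabla B$ is bounded. So (i) bounds $A$ in $C^{0,\sigma}$, and $F_l$ is bounded. The last assertion of Lemma \ref{ell}(ii) now gives $\|u\|_{0,\alpha}\le C$. Hence all the coefficients above are bounded in $C^{0,\alpha}$.

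Step 2: Gradient bound. Put $G(s)=1+\|\nabla u\|_{0;s}$ and $H(s)=1+\|\omega\|_{0,\alpha;s}$. Use \eqref{dcest} with $j=0$, and Lemma \ref{ell}(iii) with $\varrho=rH(s+r)^{-1/\alpha}$. For $0<r\le r_0$ we get
\begin{equation}\label{GH}
\|u\|_{1,\alpha;s}\le CH(s+r)+Cr^{-2},\qquad G(s)\le C\log\big(2H(s+r)/r\big).
\end{equation}
The vorticity satisfies $u\cdot\nabla\omega=\omega\cdot\nabla u-\omega\Div u$. By \eqref{bc} and the tangential part of $u\times\omega=\nabla B$, its value at $x_1=0$ is bounded in $C^{0,\alpha}$. So \eqref{holder} and \eqref{GH} give, for $r\le1/G(L)$,
\[
H(s)\le CG(L)+C\int_0^s\big(GH+\|u\|_{1,\alpha;t}\big)\,dt\le Cr^{-2}+C_1\int_0^sG(t)H(t+r)\,dt ,
\]
where $C_1$ does not depend on $r$. Set
\[
N=\max\{2\ee C_1,1/r_0\},\qquad r=\frac1{NG(L)},\qquad \mathcal E(s)=\exp\Big(N\int_0^sG\Big).
\]
Then $\mathcal E(t+r)\le\ee\,\mathcal E(t)$. Hence $S=\sup H/\mathcal E$ satisfies $S\le Cr^{-2}+\frac12S$, that is, $H\le Cr^{-2}\mathcal E$. Inserting this into \eqref{GH} gives
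\[
G(s)\le C\log(2/r)+CN\int_0^sG .
\]
By Gronwall's inequality, $G(L)\le C\log(2NG(L))$. Thus $G(L)\le C$. Then $H\le C$ and $\|u\|_{1,\alpha}\le C$.

Step 3: Second derivatives. Take $a=A^\delta$ with $\delta$ small. Since $T(u,d)=u$, Lemma \ref{high} and \eqref{moll} give $\tn u\le C$.
\end{proof}

\section{Flows Near a Given Flow}\label{local}

Fix a flow $\bar u$ with data $\bar d$, and let $a$ be its matrix $A$. For $e\in\cF$, define $\cN e=\nabla\phi$ by $\int_Ma\nabla\phi\cdot\nabla\psi=\int_{\partial M}e\psi$ for all $\psi$. We write $d+e$ for $(f+e,\kappa,B_0)$. Thus $T(u,d+e)=T(u,d)+\cN e$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Step 1: Differences. Fix a large $\Lambda$. Given $\eta>0$, let $\cU\subset Y\times\cD$ be a small neighborhood of $(\bar u,\bar d)$ for the norm $\|u\|_{1,\alpha}+\|d\|$. We require that all its pairs be $\Lambda$-regular, and that $|A-a(x)|\le\eta$ on the segment joining the states of any two of them at $x$.

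Let $(u,d),(\tilde u,\tilde d)\in\cU$ and $\Phi^\sigma=\tilde\Phi+\sigma(\Phi-\tilde\Phi)$. Differentiating $\sum_j\Theta_j(\Phi^\sigma)\nabla\Phi_j^\sigma$ in $\sigma$ shows that $W-\tilde W$ differs by a gradient from
\[
Z=\int_0^1\sum_{i,j}(\partial_i\Theta_j-\partial_j\Theta_i)(\Phi^\sigma)\,(\Phi_i-\tilde\Phi_i)\nabla\Phi_j^\sigma\,d\sigma+\sum_j(\Theta_j-\tilde\Theta_j)(\tilde\Phi)\nabla\tilde\Phi_j .
\]
With $G=m(B,u)-m(\tilde B,\tilde u)-a(u-\tilde u)$, we therefore have
\begin{equation}\label{diff}
T(u,d)-T(\tilde u,\tilde d)=Z+\cQ_a(aZ+G)+\cN(f-\tilde f),
\end{equation}
and pointwise
\[
|Z|+|G|\le\eta|u-\tilde u|+C|\Phi-\tilde\Phi|+C\|d-\tilde d\| .
\]
The difference $\Phi-\tilde\Phi$ vanishes at $x_1=0$ and solves
\begin{equation}\label{dPhi}
u\cdot\nabla(\Phi-\tilde\Phi)=-(u-\tilde u)\cdot\nabla\tilde\Phi .
\end{equation}
By \eqref{L2}, $\wn{\Phi-\tilde\Phi}\le CN^{-1}\wn{u-\tilde u}$. Fix $\eta$ small and $N$ large, in such a way that Lemma \ref{high} also applies on $\cU$. With $\Pi$ from Lemma \ref{split}, we obtain
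\begin{equation}\label{contr}
\wn{(I-\Pi)\big(T(u,d)-T(\tilde u,\tilde d)\big)}\le\tfrac12\wn{u-\tilde u}+C\|d-\tilde d\| .
\end{equation}
Also, \eqref{diff} shows that $T$ is Lipschitz on $\cU$ for the $L^2$ norm of the velocity.

Step 2: Linearization. For $(u,d)\in\cU$ and $w\in X$, let $\xi$ solve
\begin{equation}\label{xi}
(u\cdot\nabla)\xi-(\xi\cdot\nabla)u=w,\qquad \xi=0\ \text{ at }x_1=0,
\end{equation}
and define
\[
\cK w=Z+\cQ_a(aZ+G),\qquad Z=\xi\times\varpi,\qquad G=(A-a)w-m_B\,\xi\cdot\nabla B .
\]
As in Step 1, we may assume that $\wn{(I-\Pi)\cK w}\le\frac12\wn w$. So $I-\cK$ is an invertible operator plus one of finite rank, and it is Fredholm of index zero.

The operator $\cK$ is the derivative of $T$ in the following weak sense. Suppose that $u_n,\tilde u_n\to u$ in $C^2$, $d_n\to d$, and $(u_n-\tilde u_n)/t_n\rightharpoonup w$ in $L^2$ for some numbers $t_n>0$. Then
\begin{equation}\label{weak}
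\big(T(u_n,d_n)-T(\tilde u_n,d_n)\big)/t_n\rightharpoonup\cK w\quad\text{in }L^2 .
\end{equation}
Indeed, by \eqref{dPhi}, $(\Phi_n-\tilde\Phi_n)/t_n$ converges weakly to the unique solution of $u\cdot\nabla\dot\Phi=-w\cdot\nabla\Phi$ that vanishes at $x_1=0$. Since $u\cdot\nabla\Phi$ is constant, this solution is $\dot\Phi=-\xi\cdot\nabla\Phi$. The coefficients in \eqref{diff} converge uniformly, and
\[
\sum_{i,j}(\partial_i\Theta_j-\partial_j\Theta_i)(\Phi)\,\dot\Phi_i\nabla\Phi_j=\xi\times\varpi .
\]
This proves \eqref{weak}.

If $u$ is a flow with data $d$, then $\varpi=\omega$ and $u\cdot(\xi\times\omega)=-\xi\cdot\nabla B$. Consequently
\begin{equation}\label{ident}
A(\xi\times\omega)-m_B\,\xi\cdot\nabla B=\rho\,\xi\times\omega .
\end{equation}
Thus $w=\cK w$ holds exactly when $w=\xi\times\omega+\nabla\phi$ and $(\xi,\phi)$ solves \eqref{lin}. Therefore $k(u)=\dim\ker(I-\cK)<\infty$.

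Step 3: Reduction to finite dimensions. For $z\in\Ran\Pi$ near $\bar z=\Pi\bar u$ and $d$ near $\bar d$, consider the map
\[
\Psi(u)=z+(I-\Pi)T(u,d).
\]
The range of $\Pi$ is a finite dimensional subspace of $Y$, and $T$ is bounded in $L^2$. So Lemma \ref{high} gives $\tn{\Psi(u)}\le\frac12\tn u+C_1$ on $\cU$. By Proposition \ref{apriori}(ii), the flows near $\bar u$ in $C^1$, with data near $\bar d$, satisfy $\tn u\le C_2$. Let
\[
K=\{u\in Y:\tn u\le2C_1+C_2,\ \wn{u-\bar u}\le\epsilon\}.
\]
This set is complete in $L^2$, and on it the $L^2$ and $C^2$ topologies agree. If $\epsilon$ is small and $d$ is near $\bar d$, interpolation gives $K\times\{d\}\subset\cU$. By \eqref{contr}, $\Psi$ is a contraction of $K$ for $(z,d)$ close to $(\bar z,\bar d)$. Its fixed point $U(z,d)$ is Lipschitz with values in $L^2$, and continuous with values in $C^2$. Put
\[
g(z,d)=z-\Pi T(U(z,d),d)=U(z,d)-T(U(z,d),d)\in\Ran\Pi .
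\]
The flows near $\bar u$ in $C^1$, with data $d$ near $\bar d$, correspond to the zeros of $g(\cdot,d)$ near $\bar z$.

Take two sequences converging to a point $(z,d)$, whose normalized differences converge to a direction $(\dot z,e)\in\Ran\Pi\times\cF$. Here the data of the two sequences differ only by elements of a finite dimensional subspace of $\cF$. The difference quotients of $U$ are bounded in $L^2$. By \eqref{weak}, they converge weakly to the unique solution of
\begin{equation}\label{dU}
w=\dot z+(I-\Pi)(\cK w+\cN e).
\end{equation}
Since $\Pi$ has finite rank, the difference quotients of $g$ converge to $(I-\cK)w-\cN e$. The sequences were arbitrary. Hence $g$ is differentiable in $z$ and along finite dimensional subspaces of $\cF$, and these derivatives are continuous in $(z,d)$.

Every $w$ with $(I-\cK)w-\cN e\in\Ran\Pi$ solves \eqref{dU} with $\dot z=\Pi w$. In particular, $\dim\ker\partial_zg=k(u)$ at each flow $u=U(z,d)$.

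Step 4: The flux spans the cokernel. We claim that at $(\bar u,\bar d)$,
\begin{equation}\label{onto}
\Ran(I-\cK)+\cN\cF=X .
\end{equation}
The left side is closed, because $\Ran(I-\cK)$ is closed and has finite codimension. Let $\zeta\in X$ be orthogonal to it in $L^2$. Write $\cR w=\xi\times\omega$, with $\xi$ from \eqref{xi}. Since $a=A$ here, \eqref{ident} gives
\begin{equation}\label{KR}
\cK w=\cR w+\cQ_A(\rho\cR w).
\end{equation}
Define $\psi$ by $\int_M(A\nabla\psi-\zeta)\cdot\nabla\chi=0$ for all $\chi\in H^1(M)$. Then
\[
0=\int_M\zeta\cdot\cN e=\int_{\partial M}e\psi\qquad\text{for all }e\in\cF .
\]
So $\psi$ is constant on $\partial M$, and we normalize it to vanish there. By \eqref{KR}, for all $w\in X$,
\[
\int_M\zeta\cdot w=\int_M\zeta\cdot\cK w=\int_M(\zeta-\rho\nabla\psi)\cdot\cR w .
\]
That is, $\zeta=\cR^*(\zeta-\rho\nabla\psi)$. Let $\varphi$ be the weight of Lemma \ref{carl}. By \eqref{L2} and duality, $\cR^*$ has norm at most $C/\lambda$ for the norm $\|\ee^{\lambda\varphi}\cdot\|_{L^2}$. Hence, for large $\lambda$,
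\[
\|\ee^{\lambda\varphi}\zeta\|_{L^2}\le C\lambda^{-1}\|\ee^{\lambda\varphi}\nabla\psi\|_{L^2}\le C\lambda^{-1/2}\|\ee^{\lambda\varphi}\zeta\|_{L^2},
\]
where the last step is Lemma \ref{carl}. Thus $\zeta=0$, which proves \eqref{onto}.

Step 5: Conclusion. By Steps 3 and 4, there is a $k$-dimensional subspace $E\subset\cF$ such that $(z,e)\mapsto g(z,\bar d+e)$ has a surjective derivative at $(\bar z,0)$. Restrict $z-\bar z$ to a complement of $\ker\partial_zg$. The derivative then becomes invertible, and the implicit function theorem solves $g(z,d+e)=0$ for $d$ near $\bar d$. Since $g$ is Lipschitz in $d$, we get \eqref{stab}. If $k=0$, then $z$ is unrestricted and the solution is locally unique.

Finally, let $E'$ be any finite dimensional subspace with the stated property, and let $e_0\in\cF$. Apply the property to $d=\bar d+te_0$, and let $t\to0$. By \eqref{stab} and \eqref{weak}, a subsequence of the difference quotients yields $w\in X$ and $e\in E'$ with $(I-\cK)w=\cN(e_0+e)$. With \eqref{onto}, this gives $\Ran(I-\cK)+\cN E'=X$. Since $\Ran(I-\cK)$ has codimension $k$, we conclude that $\dim E'\ge k$.
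\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Fix $\kappa$ and $B_0$. For an integer $j\ge2$, let $S_j(f)$ be the set of flows with data $(f,\kappa,B_0)$, with states in $\cG_j$, and with $\|u\|_{2,\alpha}\le j$. Let $\cF_j$ be the set of $f$ for which $S_j(f)$ contains a degenerate flow. It suffices to show that each $\cF_j$ is closed and has no interior points.

If $f_n\to f$ and $u_n\in S_j(f_n)$, then a subsequence converges in $C^2$ to an element of $S_j(f)$. By the continuity of $\partial_zg$, all flows near a nondegenerate flow are nondegenerate. Hence $\cF_j$ is closed.

Now fix $f$, and let $d=(f,\kappa,B_0)$. Cover the compact set $S_j(f)$ by finitely many neighborhoods with reduced maps $g_i$. By Step 4, we can choose them, together with one finite dimensional subspace $E\subset\cF$, so that each map $(z,e)\mapsto g_i(z,d+e)$ is a $C^1$ submersion for small $e\in E$. For small $e$, these neighborhoods also cover $S_j(f+e)$.

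The zero set of each submersion is a $C^1$ manifold of dimension $\dim E$. By Sard's theorem, almost every $e$ is a regular value of the projections of all these manifolds to $E$. For such $e$, the matrix $\partial_zg_i$ is invertible at every zero of $g_i(\cdot,d+e)$. So $f+e\notin\cF_j$ for almost every small $e\in E$.
\end{proof}

\section{Shear Flows and Swirling Flows}\label{examples}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
If $\omega=0$, then \eqref{lin} gives $\int A\nabla\phi\cdot\nabla\phi=0$, so $\phi$ is constant.

Let $u=U(y)\be_1$, and let $(\xi,\phi)$ solve \eqref{lin}, extended to $M$. Here $\xi\times\omega=\xi_1\nabla U-(\xi'\cdot\nabla U)\be_1$. Put $\phi_0=\phi(0,\cdot)\in L^2(\T^2)$ and $\chi=U\phi$. The first line of \eqref{lin} gives
\begin{equation}\label{sh1}
\xi_1=\frac{\phi-\phi_0}U,\qquad \partial_1\xi'=U^{-2}(\nabla'\chi-\phi_0\nabla U).
\end{equation}
The flux in the second line is $\rho\,(J_1,U\partial_1\xi')$, where
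\[
J_1=bU\partial_1\chi-\xi'\cdot\nabla U,\qquad b=U^{-2}-c^{-2}>0 .
\]
Test that line with $\theta(x_1)g(y)$ and integrate by parts in $x_1$. For all $g\in H^1(\T^2)$, we get
\begin{equation}\label{sh2}
\int_{\T^2}J_1g=\int_{\T^2}U\xi'\cdot\nabla g\ \text{ for a.e. }x_1,\qquad \int_{\T^2}U\xi'(L,\cdot)\cdot\nabla g=0 .
\end{equation}

Let $g_j$ be the eigenfunctions of $-\Div(U^{-2}\nabla g_j)=\mu_j^2bg_j$ on $\T^2$, orthonormal in $L^2(b\,dy)$. Let $\chi_*\in H^1(\T^2)$ solve
\[
\Div(U^{-2}\nabla\chi_*)=\Div(U^{-2}\phi_0\nabla U),
\]
and put $\chi_j(x_1)=\int b(\chi-\chi_*)g_j\,dy$. Taking $g=g_j/U$ in \eqref{sh2} gives $\chi_j'=\int\xi'\cdot\nabla g_j$. Hence $\chi_j'(0)=0$, and \eqref{sh1} gives $\chi_j''=\mu_j^2\chi_j$. Thus
\[
\chi-\chi_*=\sum_jc_j\cosh(\mu_jx_1)g_j .
\]
Since $\chi-\chi_*\in H^1(M)$, we have $\sum\mu_j^2c_j^2<\infty$. So $\chi_0:=\chi(0,\cdot)$ and $\phi_0=\chi_0/U$ belong to $H^1(\T^2)$. By \eqref{sh1},
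\[
U\partial_1\xi'=\nabla\phi_0+U^{-1}\nabla'(\chi-\chi_0).
\]
Moreover, $U^{-1}\nabla\phi_0=U^{-2}(\nabla\chi_0-\phi_0\nabla U)$ has the same divergence as $U^{-2}\nabla(\chi_0-\chi_*)$. The second identity in \eqref{sh2}, with $g=\phi_0$, now yields
\[
0=\int_MU\partial_1\xi'\cdot\nabla\phi_0=L\int_{\T^2}|\nabla\phi_0|^2+\int_0^L\sum_j\mu_j^2c_j^2\big(\cosh(\mu_jx_1)-1\big)\,dx_1 .
\]
All terms are nonnegative. So $\phi_0$ is constant and $\chi$ is independent of $x_1$. Hence $\phi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
After a dilation, we may work in $\Omega_R=(0,1)\times(-R,R)^2$ with $R>2$, which corresponds to $L=1/(2R)$. Let $(r,\theta)$ be polar coordinates in $y$. Let $\vartheta(r)$ be smooth, equal to $1$ near $r=0$, and supported in $r<1$. For bounded $s\ge0$ and small $\epsilon>0$,
\[
u=\epsilon(\be_1+sr\vartheta\,\be_\theta),\qquad h(\rho)=h(1)-\epsilon^2s^2\int_r^\infty t\,\vartheta(t)^2\,dt
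\]
is a smooth flow. Its vorticity is $\omega=\epsilon s\zeta\be_1$, where $\zeta=2\vartheta+r\vartheta'$.

Step 1: Reduction to a tube. Let $Q=(0,1)\times\{r<1\}$. The operator $\cR_sw=\xi\times\omega$ is independent of $\epsilon$. It depends only on $w|_Q$, and its values are supported in $Q$. By \eqref{KR}, the flow is degenerate if and only if $I-P\cR_s$ has a kernel on $L^2(Q)$. Here $PZ$ is the restriction to $Q$ of $Z+\cQ_A(\rho Z)$, computed in $\Omega_R$.

The operator $P$ is norm continuous in $s$. As $\epsilon\to0$, it converges in norm, uniformly for bounded $s$, to the compression $P_R$ to $Q$ of the Helmholtz projection of $\Omega_R$. Let $\mathbb P$ be the Helmholtz projection of the slab $S=(0,1)\times\R^2$, and let $P_\infty$ be its compression to $Q$. We claim that $P_R\to P_\infty$ in norm. Indeed, let $Z_R\rightharpoonup Z$ in $L^2(Q)$. The gradient parts of $Z_R$ in $\Omega_R$ and in $S$ both converge weakly to the gradient part of $Z$ in $S$. Their difference is the gradient of a harmonic function with zero Neumann data on $x_1=0,1$. So it tends to zero strongly in $L^2(Q)$, and the claim follows.

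Step 2: Axisymmetric fields in the slab. Consider the equation
\begin{equation}\label{axi}
w-\mathbb P\cR_sw=g,\qquad w,g\in\Ran\mathbb P\ \text{ axisymmetric}.
\end{equation}
We may take $\epsilon=1$ in \eqref{xi}. Write $w=w^m+w_\theta\be_\theta$, where $w^m$ is the meridional part. Then $\xi_r=\int_0^{x_1}w_r$. As in \eqref{sh2}, the condition $w\in\Ran\mathbb P$ gives $w_1=-r^{-1}\partial_r(r\xi_r)$ and $\xi_r=0$ at $x_1=0,1$. Thus $w^m\mapsto\xi_r\be_r$ identifies the meridional fields in $\Ran\mathbb P$ with the axisymmetric radial fields in $H^1_0(S)$, and
\[
\|w^m\|_{L^2}^2=\int_S\big(|\nabla\xi_r|^2+r^{-2}\xi_r^2\big).
\]
On this space define an operator $\mathcal B$ by $\langle\mathcal Bw^m,\tilde w^m\rangle=2\int\vartheta\zeta\,\xi_r\tilde\xi_r$. It is compact and self-adjoint. Its largest eigenvalue is positive, because $\vartheta\zeta=2$ near the axis. Call it $s_*^{-2}$. If $\xi_r$ maximizes the Rayleigh quotient, then so does $|\xi_r|$. By the strong maximum principle, every maximizer therefore has one sign for $r>0$. So this eigenvalue is simple.

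We have $\cR_sw=s\zeta(\xi_\theta\be_r-\xi_r\be_\theta)$. The azimuthal components of \eqref{axi} and \eqref{xi} give
\[
w_\theta=g_\theta-s\zeta\xi_r,\qquad \partial_1\xi_\theta=w_\theta+sr\vartheta'\xi_r=g_\theta-2s\vartheta\xi_r .
\]
Test \eqref{axi} with $\tilde w^m$, use $\tilde w_r=\partial_1\tilde\xi_r$, and integrate by parts. This gives
\[
\langle(I-s^2\mathcal B)w^m,\tilde w^m\rangle=\langle g^m,\tilde w^m\rangle-s\int\zeta g_\theta\tilde\xi_r .
\]
Hence \eqref{axi} has a one dimensional kernel at $s=s_*$, and
\begin{equation}\label{pole}
\|w\|_{L^2}\le C|s-s_*|^{-1}\|g\|_{L^2}\qquad\text{for }s\ne s_*\text{ near }s_* .
\end{equation}
The same two facts hold for $I-P_\infty\cR_s$ on axisymmetric fields in $L^2(Q)$. Indeed, if $w-P_\infty\cR_sw=g$, then $w-g$ is the restriction of $\mathbb P\cR_sw$, which solves \eqref{axi} with right side $\mathbb P\cR_sg$.

Step 3: A determinant that changes sign. Let $0\le s\le2s_*$. By \eqref{L2}, $\cR_s$ has norm at most $C/N$ for $\wn\cdot$. The proof of Lemma \ref{split} applies to $P_\infty$: in the slab, $\nabla(\phi-\phi')$ is bounded in $H^1(Q)$, so it gives a compact operator on $L^2(Q)$. We can therefore choose $N$ and a finite rank projection $\Pi$, commuting with rotations, such that $(I-\Pi)P_\infty\cR_s$ has norm at most $\frac12$. For $P$ near $P_\infty$ and $K=P\cR_s$, set
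\[
\cM=I-\Pi K\big(I-(I-\Pi)K\big)^{-1}\ \text{ on }\Ran\Pi,\qquad D(s,P)=\det\cM .
\]
The kernels of $\cM$ and $I-K$ have the same dimension. When they are trivial, $\cM^{-1}=\Pi(I-K)^{-1}$. The function $D$ is real and continuous, because $\cR_s$ is bounded and strongly continuous in $s$. Also $D(0,P)=1$.

For $P=P_\infty$, the matrix $\cM$ splits into finitely many blocks $\cM_j$, one for each angular mode $\ee^{ij\theta}$. The blocks $\cM_j$ and $\cM_{-j}$ are complex conjugate, so
\[
D(s,P_\infty)=\det\cM_0(s)\prod_{j>0}|\det\cM_j(s)|^2 .
\]
On a fixed mode, \eqref{xi} is an ordinary differential equation in $x_1$ with bounded coefficients that are linear in $s$. So each $\det\cM_j$ is analytic in $s$. It equals $1$ at $s=0$, and hence has isolated zeros.

By Step 2, $\cM_0(s_*)$ has a one dimensional kernel, and $\|\cM_0(s)^{-1}\|\le C/|s-s_*|$. Therefore $\det\cM_0$ has a simple zero at $s_*$, and $D(s_1,P_\infty)<0$ for some $s_1$ near $s_*$. By Step 1, $D(s_1,P)<0$ if $R$ is large and then $\epsilon$ is small. The intermediate value theorem gives $s\in(0,s_1)$ at which $D(s,P)=0$. The corresponding flow is degenerate.
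\end{proof}

\section{Continuation to Large Data}\label{global}

If $B_0$ is constant, then $u\times\omega=0$ for every flow. So $\omega=\lambda\rho u$ with $u\cdot\nabla\lambda=0$, and \eqref{bc} gives
\begin{equation}\label{beltrami}
\omega=\frac{\kappa(\gamma)}{f(0,\gamma)}\,\rho u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Step 1: Bounds on $\cC$. Assume that (a) and (b) fail. Since $h(\rho)\le\max B_0$, both $\rho$ and $c$ are bounded above on $\cC$. The density is also bounded below. Otherwise $c>u_1$ would give $p'(0+)>0$, so that $h(\rho)\to-\infty$ as $\rho\to0$; this contradicts $h(\rho)\ge\min B_0-\frac12c^2$. Hence all states of flows in $\cC$ lie in some $\cG_\Lambda$. If the Bernoulli data are constant, then \eqref{beltrami} bounds $\omega$, since $|f|=\rho u_1$. So (c) fails in that case.

It remains to assume that (a), (b), (c) all fail, and to show that $\cC$ meets $\{t=1\}$. By Proposition \ref{apriori}(ii), $\cC$ is bounded in $C^{2,\alpha}$.

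Step 2: A compact map. Let $O$ be the set of $(t,u)\in[0,1]\times Y$ such that $(u,d_t)$ is $\Lambda$-regular. Take $\Lambda$ so large that $\cC$ lies in the interior of $O$ for the $C^2$ topology. On $O$, define $T_t(u)=T(u,d_t)$ with $a=A^\delta$, where $\delta$ is small. By \eqref{moll} and Lemma \ref{high} (with a larger $\Lambda$), there are $N$ and $C_1$ such that
\[
\tn{T_t(u)}\le\tfrac12\tn u+C_1\qquad\text{on }O .
\]
The set $K=\{u\in Y:\tn u\le2C_1\}$ is convex and compact in $C^2$. It contains every flow in $O$, and $T$ maps $O\cap([0,1]\times K)$ into $K$. This map is continuous with values in $L^2$, hence with values in $C^2$. So the fixed point index relative to $K$ is defined; see \cite[\S11]{Amann}.

Step 3: The index at $t=0$. By \eqref{beltrami}, any flow $u$ with data $d_0$ is a gradient. Hence
\[
\int_M\big(m(\bar B,u)-m(\bar B,\bar u)\big)\cdot(u-\bar u)=0 .
\]
Since $m(\bar B,\cdot)$ is strictly monotone on the subsonic ball, $u=\bar u$.

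For arbitrary $u$ near $\bar u$, the field $W=\bar B\nabla\tau$ is a gradient, and so is $T_0(u)-\bar u$. Testing \eqref{T} with it gives
\[
\|T_0(u)-\bar u\|_{L^2}\le C\|a(u-\bar u)-m(\bar B,u)+m(\bar B,\bar u)\|_{L^2}\le C(\delta+\|u-\bar u\|_0)\|u-\bar u\|_{L^2}.
\]
The constant does not depend on $\delta$, so we may assume that $C\delta\le\frac14$. Then, for $0\le\sigma\le1$, the maps $\bar u+\sigma(T_0-\bar u)$ take values in $K$ and have no fixed point near $\bar u$ other than $\bar u$. Therefore the index of $T_0$ at $\bar u$ is $1$.

Step 4: Continuation. The set $\Sigma$ of fixed points in $O$ is compact, and $\cC$ is one of its components. Suppose that $\cC$ misses $\{t=1\}$. In a compact metric space, a component that is disjoint from a closed set lies in an open and closed subset disjoint from that set. Hence there is a relatively open set $O'\subset[0,1]\times K$ that contains $\cC$, whose closure lies in $O\cap\{t<1\}$, and whose boundary contains no fixed point. By homotopy invariance, the index of $T_t$ on the slice of $O'$ at $t$ is independent of $t$. It is $1$ at $t=0$ by Step 3, and $0$ at $t=1$, where the slice is empty. This is a contradiction.
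\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $q>2$, and let $\bar u$ be the potential flow with data $(f,0,\bar B)$. We apply Theorem \ref{thm3} to $d_t=(f,t\kappa,\bar B)$. Choose $\epsilon_1$ and $\Lambda$ so that $(\bar B,v)\in\cG_\Lambda$ whenever $|v-\bar u(x)|\le\epsilon_1$ for some $x$. Constants below do not depend on $\kappa$.

Let $(t,u)\in\cC$ with $\|u-\bar u\|_0\le\epsilon_1$. Write $\omega=\lambda\rho u$ as in \eqref{beltrami}. The integral $\int_{\T^2}|\lambda|^q\rho u_1\,dy$ is independent of $x_1$, so
\[
\sup_s\|\omega(s,\cdot)\|_{L^q}\le C\|\kappa\|_{L^q}\le C\epsilon .
\]
By Proposition \ref{apriori}(i), $\|u\|_{0,\sigma}\le C$.

At the entrance, $u'=t\beta+\nabla'\phi_0$ for some function $\phi_0$. Put $\phi=\phi_0+\int_0^{x_1}u_1$ and $V=u-\nabla\phi$. Then $V_1=0$, $V'(0,\cdot)=t\beta$ and $|\partial_1V|\le|\omega|$. So $\|V\|_{L^2}\le C\epsilon$. The field $m(\bar B,u)-m(\bar B,\bar u)$ is orthogonal to gradients. By monotonicity,
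\[
\|u-\bar u\|_{L^2}^2\le C\int_M\big(m(\bar B,u)-m(\bar B,\bar u)\big)\cdot V\le C\epsilon\|u-\bar u\|_{L^2}.
\]
Interpolation with the H\"older bound gives $\|u-\bar u\|_0\le\epsilon_1/2$ if $\epsilon$ is small. Since $\cC$ is connected, this bound holds on all of $\cC$. So (a) and (b) fail, and $\cC$ contains a flow with data $d_1$.

Now let $q<2$. Every flow with $B\equiv\bar B$ satisfies $|u|<c_*$, where $c_*$ is the radius of the subsonic ball. Let $y_0$ be the center of $\Gamma_-$. Take a smooth $\kappa_0$ supported in the unit disc with $\int\kappa_0>2\pi c_*$, and put $\kappa=r^{-1}\kappa_0((y-y_0)/r)$. If a flow existed, Stokes' theorem on the disc $|y-y_0|<r$ would give $r\int\kappa_0\le2\pi rc_*$, which is false. On the other hand, $\|\kappa\|_{L^q}=Cr^{2/q-1}\to0$ as $r\to0$.
\end{proof}

\appendix

\section{Estimates along Streamlines}

Let $u\in Y$ with $\Lambda^{-1}\le u_1\le|u|\le\Lambda$, and put $b=u'/u_1$.

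\begin{lem}\label{stream}
\begin{enumerate}
\item[(i)] If $(\partial_1+b\cdot\nabla')z=g$, then
\begin{equation}\label{holder}
\|z\|_{0,\alpha;s}\le C\big(\|z(0,\cdot)\|_{0,\alpha}+\|g\|_{0;s}\big)+C\int_0^s\big(\|\nabla u\|_{0;t}\|z\|_{0,\alpha;t}+\|g\|_{0,\alpha;t}\big)\,dt .
\end{equation}
\item[(ii)] If $\|u\|_{1,\alpha}\le\Lambda$, then $\|\nabla\Phi\|_{0,\alpha}\le C$ and
\begin{equation}\label{Phi2}
\|\nabla\Phi\|_{1,\alpha;s}\le C(1+\|u\|_2)+C\int_0^s\|u\|_{2,\alpha;t}\,dt .
\end{equation}
\item[(iii)] Let $\|u\|_1\le\Lambda$. Let $u\cdot\nabla z+\mathsf Hz=g$ and $z(0,\cdot)=0$, where $\mathsf H$ is a matrix field with $|\mathsf H|\le\Lambda$. If $\varphi=\varphi(x_1)$ satisfies $\varphi'\ge1$, then for all $\lambda>0$,
\begin{equation}\label{L2}
\|\ee^{-\lambda\varphi}z\|_{L^2}\le C\lambda^{-1}\|\ee^{-\lambda\varphi}g\|_{L^2}.
\end{equation}
\end{enumerate}
All constants depend only on $\Lambda$.
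\end{lem}

\begin{proof}
(i) Let $y(t)$ and $\tilde y(t)$ be two streamlines, parametrized by $x_1=t$. The quotient $|z(t,y)-z(t,\tilde y)|/|y-\tilde y|^\alpha$ grows at a rate of at most $\|\nabla'b(t,\cdot)\|_0$ times itself, plus $\|g(t,\cdot)\|_{0,\alpha}$. This bounds the H\"older norm on each cross section. To compare points in different cross sections, follow a streamline from one section to the other. Along it, $z$ is Lipschitz with constant $\|g\|_{0;s}$.

(ii) By approximation we may assume that $u$ is smooth. We have $(\partial_1+b\cdot\nabla')\Phi=\be_1/u_1$. Differentiate once in $y$, and apply (i) and Gronwall's inequality. This bounds $\nabla'\Phi$ in $C^{0,\alpha}$, and the equation then bounds $\partial_1\Phi$. Next, $z=\nabla'^2\Phi$ vanishes at $x_1=0$ and solves an equation as in (i), with
\[
|g|\le C(|z|+1+\|u\|_2),\qquad \|g\|_{0,\alpha;t}\le C\big(\|z\|_{0,\alpha;t}+1+\|u\|_{2,\alpha;t}\big).
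\]
Gronwall's inequality gives first $\|z\|_0\le C(1+\|u\|_2)$, and then the bound \eqref{Phi2} for $\|z\|_{0,\alpha;s}$. The other second derivatives are given by
\[
\partial_1\partial_i\Phi=-b\cdot\nabla'\partial_i\Phi-\partial_ib\cdot\nabla'\Phi+\partial_i(1/u_1)\be_1 ,
\]
first for $i=2,3$ and then for $i=1$.

(iii) Integration along streamlines gives $\|z(s,\cdot)\|_{L^2}\le C\int_0^s\|g(t,\cdot)\|_{L^2}\,dt$. Since $\varphi(s)-\varphi(t)\ge s-t$, Young's convolution inequality gives \eqref{L2}.
\end{proof}

\section{Estimates for Linear Elliptic Equations}

\begin{lem}\label{ell}
Let $a$ be bounded, symmetric and uniformly positive. Let $w\in H^1(M)$ satisfy
\[
\int_M(a\nabla w+F)\cdot\nabla\psi=0\qquad\text{for all }\psi\in H^1(M),
\]
and let $0<r,\varrho\le r_0$.
\begin{enumerate}
\item[(i)] If $j\in\{0,1\}$ and $a,F\in C^{j,\alpha}$, then $w\in C^{j+1,\alpha}$ and
\[
\|w\|_{j+1,\alpha;s}\le C\|F\|_{j,\alpha;s+r}+Cr^{-j-2}(\|w\|_0+\|F\|_0).
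\]
\item[(ii)] Let $0<\sigma_1\le1$, and suppose that $\int_{B_r\cap M}|F|^2\le K^2r^{1+2\sigma_1}$ for all balls. Then $\int_{B_r\cap M}|\nabla w|^2\le CK^2r^{1+2\sigma}$ for some $\sigma>0$ depending only on $\sigma_1$ and the bounds of $a$. If $a$ is H\"older continuous, every $\sigma<\sigma_1$ is allowed.
\item[(iii)] If $a,F\in C^{0,\alpha}$ and $x_0\in M$, then
\[
|\nabla w(x_0)|\le C\big(\|F\|_0\log(2/\varrho)+\varrho^\alpha[F]_{\alpha;B_\varrho(x_0)\cap M}\big).
\]
\end{enumerate}
The constants depend on $a$ only through its ellipticity and the norms indicated.
\end{lem}

\begin{proof}
Part (i) is the interior and boundary Schauder estimate for the conormal problem, rescaled to balls of radius comparable to $r$; see \cite{GT,Lieberman}.

For (ii), compare $w$ on $B_r\cap M$ with the solution $\tilde w$ of the homogeneous conormal problem that equals $w$ on $\partial B_r\cap M$. The difference has energy at most $CK^2r^{1+2\sigma_1}$. By the De Giorgi--Nash theorem, applied after even reflection across $\partial M$,
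\[
\int_{B_\varrho\cap M}|\nabla\tilde w|^2\le C(\varrho/r)^{1+2\sigma_0}\int_{B_r\cap M}|\nabla\tilde w|^2\qquad(\varrho\le r)
\]
for some $\sigma_0>0$. If $a$ is H\"older continuous, the Schauder estimate allows $\sigma_0=1$. Campanato's iteration, started from $\|\nabla w\|_{L^2}\le C\|F\|_{L^2}$, gives the claim for all $\sigma<\min\{\sigma_0,\sigma_1\}$.

For (iii), take a dyadic partition of unity $\{\chi_i\}$ with $O(\log(2/\varrho))$ terms. Here $\chi_0$ is supported in $B_\varrho(x_0)$, and for $i\ge1$, $\chi_i$ is supported where $2^{i-2}\varrho\le|x-x_0|\le2^i\varrho$. Let $w_i$ solve the problem with $\chi_iF$ in place of $F$. Then $\|\nabla w_i\|_{L^2}\le C\|F\|_0(2^i\varrho)^{3/2}$. The local Schauder estimate on a ball about $x_0$, with radius a small multiple of $2^i\varrho$, gives $|\nabla w_i(x_0)|\le C\|F\|_0$ for $i\ge1$. For $i=0$ it gives the same bound plus $C\varrho^\alpha[F]_{\alpha;B_\varrho(x_0)\cap M}$. Summing over $i$ proves (iii).
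\end{proof}

The last lemma is a Carleman estimate for weak solutions, of the type proved in \cite{IP}. We derive it from the classical one.

\begin{lem}\label{carl}
Let $A\in C^2(M)$ be symmetric and positive definite. There are $\mu\ge1$ and $C$ such that the following holds for $\varphi=\ee^{\mu x_1}$ and all large $\lambda$. If $\psi\in H_0^1(M)$ and $\zeta\in L^2(M)$ satisfy $\int_M(A\nabla\psi-\zeta)\cdot\nabla\chi=0$ for all $\chi\in H^1(M)$, then
\[
\|\ee^{\lambda\varphi}\nabla\psi\|_{L^2}\le C\lambda^{1/2}\|\ee^{\lambda\varphi}\zeta\|_{L^2}.
\]
\end{lem}

\begin{proof}
Extend $A$ to a slightly longer slab $M'$, and let $\mathcal L=\Div(A\nabla\,\cdot\,)$. Write $\|\cdot\|_\lambda=\|\ee^{\lambda\varphi}\cdot\|_{L^2(M')}$. For $\mu$ large, H\"ormander's estimate \cite[Chapter VIII]{Hormander}, with a partition of unity, gives
\begin{equation}\label{hor}
\lambda^{3/2}\|w\|_\lambda+\lambda^{1/2}\|\nabla w\|_\lambda\le C\|\mathcal Lw\|_\lambda
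\end{equation}
for all large $\lambda$ and all $w\in H^2$ with compact support in the interior of $M'$.

Extend $\psi$ and $\zeta$ by zero. Then $\mathcal L\psi=\Div\zeta$ in $M'$. Let $v\in H^1_0(M')$ solve $\mathcal Lv-\mu'\lambda^2v=\Div\zeta$, where $\mu'$ is a large constant. As in \eqref{agmon},
\[
\|\nabla v\|_\lambda+\lambda\|v\|_\lambda\le C\|\zeta\|_\lambda .
\]
Let $\theta(x_1)$ be a cutoff that equals $1$ near $M$ and is supported inside $M'$. Then $w=\psi-\theta v$ satisfies
\[
\mathcal Lw=-\mu'\lambda^2\theta v-[\mathcal L,\theta]v .
\]
So $w\in H^2$ and $\|\mathcal Lw\|_\lambda\le C\lambda\|\zeta\|_\lambda$. By \eqref{hor}, $\|\nabla w\|_\lambda\le C\lambda^{1/2}\|\zeta\|_\lambda$, and the lemma follows.
\end{proof}

\end{document}
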